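\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\hypersetup{hidelinks}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Opt}{\operatorname{Opt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\intn}[2]{\{#1,\dots,#2\}}

\title{A Trichotomy for Optimal Strategies in Solvency Games}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Trichotomy for Solvency Games}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
In a solvency game, an investor repeatedly chooses among finitely many gambles with gains in $\intn{-\ell}{m}$, so as to minimise the probability of ruin. Guilmant, Luca, Mayr, Ouaknine and Worrell recently found a game with $(\ell,m)=(3,1)$ whose optimal strategy is aperiodic. They conjectured that for some $(3,1)$ games the optimal action cannot be computed in time polynomial in the bit length of the fortune.

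We show that optimal play has three regimes, separated by the largest possible loss. For $\ell\le2$ and every $m$, some optimal strategy eventually has period at most two, and ruin probabilities can be computed exactly. Every $(3,1)$ game has an optimal strategy that is ultimately periodic or eventually codes an irrational rotation of the circle. It has Boolean circuits of quadratic size, and its action at fortune $n$ can be found with $O(\log^2n)$ arithmetic operations. The conjecture therefore fails for circuits and for unit-cost arithmetic, while for Turing machines it would imply $\mathrm P\ne\mathrm{PSPACE}$. With one more unit of loss, optimal play becomes universal. Every binary sequence can be read, along an arithmetic progression, from the unique optimal strategy of a $(4,1)$ game with real probabilities, and one fixed rational $(4,1)$ game has an EXPTIME-complete optimal strategy.
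\end{abstract}

\section{Introduction}

\subparagraph{Background.}
Berger, Kapur, Schulman and Vazirani~\cite{BKSV} introduced solvency games to study an investor whose only concern is never to go broke. The investor has an integer fortune and a finite set of actions. Each action is a distribution on gains in $\intn{-\ell}{m}$, and a fortune of zero or less means ruin. Some optimal strategy depends on the current fortune alone, so optimal play is described by an infinite word $\sigma(1)\sigma(2)\ldots$ over the actions. The basic structural question is what this word can look like.

It need not be eventually constant~\cite{BKSV}. Ku\v{c}era~\cite[Section~3.6]{Kucera} conjectured that it can always be chosen ultimately periodic. Guilmant, Luca, Mayr, Ouaknine and Worrell~\cite{GLMOW} proved this for $(\ell,m)=(2,1)$ and gave a counterexample with $(\ell,m)=(3,1)$. Their example has two return maps that preserve the same ellipse, and this coincidence allows them to compute $\sigma(n)$ in time polynomial in $\log n$. They conjecture that such fast evaluation is impossible for fixed games in general, and already for $(3,1)$ games~\cite[Sections~1 and~5.1]{GLMOW}.

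Three questions arise. For which $(\ell,m)$ is Ku\v{c}era's conjecture true? What replaces periodicity when it first fails? At what point does optimal play become hard to predict?

\subparagraph{Our contributions.}
Our main result is the following trichotomy.
\begin{center}
\begin{tabular}{l|l|l}
Games & Optimal strategy & Evaluating $\sigma(n)$ in a fixed rational game\\ \hline
$\ell\le2$, any $m$ & tail of period at most $2$ & parity of $n$ and a finite table\\
$\ell=3$, $m=1$ & periodic tail, or a rotation & $O(\log^2n)$ arithmetic operations\\
$\ell\ge4$, $m=1$ & universal & can be EXPTIME-complete
\end{tabular}
\end{center}

In \Cref{sec:three} we describe optimal play in \emph{every} $(3,1)$ game. If no optimal strategy is ultimately periodic, then there is an irrational $\rho$ such that the optimal action at a large fortune $n$ is determined by the position of $n\rho$ modulo $1$, with each action occupying a single arc. No invariant ellipse is needed.

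In \Cref{sec:four} we show that this is the last case with such a structure theorem. Losses of at most four suffice to simulate a reversible Turing machine, using a constant number of fortunes per step. The difficulty is the bound on the losses. It leaves room for only two real coordinates, and these can be updated only by minimising linear forms whose coefficients have a fixed sign.

In \Cref{sec:two} we prove periodicity for losses of at most two and arbitrary gains. Together with the example of~\cite{GLMOW}, this shows that, for $m\ge1$, Ku\v{c}era's conjecture holds for the class of $(\ell,m)$ games if and only if $\ell\le2$.

\Cref{sec:computing} gives the algorithms. They show that the conjectured hardness of $(3,1)$ games fails for Boolean circuits and for unit-cost arithmetic. We do not decide the $(3,1)$ conjecture for Turing machines, but we show that it implies $\mathrm P\ne\mathrm{PP}$, and hence $\mathrm P\ne\mathrm{PSPACE}$. Unless $\mathrm{PSPACE}=\mathrm{EXPTIME}$, four is exactly the smallest $\ell$ for which $(\ell,1)$ games can force EXPTIME-hard play.

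\subparagraph{Related work.}
Solvency games are a special case of one-counter Markov decision processes. Termination values of these processes can be approximated~\cite{BBEK}, and comparing them with a threshold is Positivity-hard~\cite{PB}. Optimal play in finite-horizon processes is EXPTIME-complete~\cite{BKNPS}. Both lower bounds use control states, and the process is part of the input.

Several of our ideas come from dynamical systems. Lagarias and Rains~\cite{LR} study two-piece linear maps of the plane through the induced map on rays, and we do the same with any number of pieces. Our algorithm makes the classical renormalisation of circle maps~\cite{dMvS} effective; Eppstein~\cite{Eppstein} describes a related acceleration for integer interval exchanges. The encoding of a tape by a point of the plane is due to Moore~\cite{Moore}; see also~\cite{KCG}. Reversible simulation by recording a history is due to Bennett~\cite{Bennett}. The principle that a high iterate of a map close to the identity can show arbitrary dynamics on a small region appears, for smooth maps, in Turaev's work~\cite{Turaev}. We need an exact piecewise affine version that respects a convexity constraint.

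\subparagraph{Statement on AI use.}
The results and text of this paper were produced by an AI model. No proof relies on computer calculations, and the proofs have not been machine-checked.

\section{Solvency games and optimal actions}\label{sec:defs}

\subsection{The model}

An \textbf{$(\ell,m)$ game} consists of a finite nonempty set $\Acal$ of actions and, for each $A\in\Acal$, a distribution $\Pbb_A$ on $\intn{-\ell}{m}$. Playing $A$ adds a sample from $\Pbb_A$ to the fortune. The game is \textbf{rational} if all its probabilities are. Let $p(n)$ be the least achievable probability of reaching a nonpositive fortune from $n$, so that $p(n)=1$ for $n\le0$. For $n\ge1$ it satisfies the Bellman equation
\begin{equation}\label{eq:bellman}
p(n)=\min_{A\in\Acal}\sum_k\Pbb_A(k)\,p(n+k).
\end{equation}
Write $\Opt(n)$ for the set of minimising actions. A strategy $\sigma:\Nbb_{>0}\to\Acal$ is \textbf{optimal} if it achieves $p(n)$ from every $n$. This happens exactly when $\sigma(n)\in\Opt(n)$ for all $n$; see~\cite[Section~2.1]{GLMOW}.

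We adopt the normalisation of~\cite[Section~2.2]{GLMOW}. Every action can lose, and some action has positive expected gain; otherwise a constant strategy is optimal. No action has gain zero, and distinct actions have distinct distributions; conditioning on a nonzero gain and merging duplicates achieves this. For an action $A$ with positive expected gain there is an $x\in(0,1)$ with $\sum_k\Pbb_A(k)x^k=1$. When $A$ is always played, $x^{\text{fortune}}$ is a martingale. Hence $p(n)\le x^n$, and $p$ decays exponentially.

\subsection{A forward recurrence}

Suppose that $m=1$. An action with $\Pbb_A(1)=0$ is never optimal~\cite[Section~5.1]{GLMOW}, and we discard it. For the other actions put
\[
\tau_{A,i}:=\frac{\Pbb_A(-i)+\dots+\Pbb_A(-\ell)}{\Pbb_A(1)}\qquad(1\le i\le\ell).
\]
Then $\tau_{A,1}>0$, and these numbers determine $\Pbb_A$. Conversely, any numbers $\tau_1\ge\dots\ge\tau_\ell>0$ come from an action: set $\tau_{\ell+1}:=0$ and
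\begin{equation}\label{eq:action}
\Pbb(1):=\frac1{1+\tau_1},\qquad \Pbb(-i):=\frac{\tau_i-\tau_{i+1}}{1+\tau_1}.
\end{equation}
Its expected gain is positive exactly when $\sum_i\tau_i<1$.

\begin{proposition}[{\cite[Sections~3.1 and~5.1]{GLMOW}}]\label{prop:forward}
In an $(\ell,1)$ game, let $D_0:=1$, $D_n:=0$ for $n<0$, and
\begin{equation}\label{eq:D}
D_n:=\min_{A\in\Acal}\sum_{i=1}^{\ell}\tau_{A,i}D_{n-i}\qquad(n\ge1).
\end{equation}
Then $\Opt(n)$ is the set of actions attaining this minimum. In a rational game, an optimal action at fortune $n$ can be computed in time polynomial in $n$.
\end{proposition}

In~\cite{GLMOW} the recurrence is stated for $Q_n=D_0+\dots+D_n$. Subtracting $Q_{n-1}$ from each candidate for $Q_n$ gives~\eqref{eq:D}.

\section{Quasiperiodic optimal strategies}\label{sec:three}

\begin{theorem}[Losses of at most three]\label{thm:three}
Every $(3,1)$ game satisfies at least one of the following.
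\begin{enumerate}
\item The sequence of sets $\Opt(n)$ is ultimately periodic.
\item There are an irrational $\rho$ and a partition of $\Rbb/\Zbb$ into possibly empty arcs $(J_A)_{A\in\Acal}$ such that, for all sufficiently large $n$, we have $\Opt(n)=\{A\}$ whenever $n\rho\in J_A$.
\end{enumerate}
\end{theorem}

The recurrence~\eqref{eq:D} has order three. We remove one dimension by factoring out the dominant exponential, and another by homogeneity. What remains is a map of the circle. It preserves cyclic order because the probability of losing three is nonnegative.

\subsection{Reducing to the plane}

For each action, the equation $\sum_i\tau_{A,i}x^{-i}=1$ has a unique positive solution. Let $c$ be the least of these solutions and put $\pi_{A,i}:=\tau_{A,i}c^{-i}$. Then $\sum_i\pi_{A,i}\ge1$ for every $A$. Call $A$ \textbf{critical} if equality holds, and in that case put
\[
s_A:=\pi_{A,2}+\pi_{A,3},\qquad t_A:=\pi_{A,3}\ge0.
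\]
Distinct critical actions have distinct pairs $(s_A,t_A)$. Finally, let $w_n:=c^{-n}D_n$ and $u_n:=w_n-w_{n-1}$.

\begin{lemma}\label{lem:plane}
For all sufficiently large $n$,
\begin{equation}\label{eq:u}
u_{n+1}=\min_{A\text{ critical}}(-s_Au_n-t_Au_{n-1}),
\end{equation}
and $\Opt(n+1)$ is the set of critical actions attaining this minimum.
\end{lemma}
\begin{proof}
We have $w_n=\min_A\sum_i\pi_{A,i}w_{n-i}$, and $w_n>0$ for $n\ge0$. For $n\ge2$, let $m_n$ and $M_n$ be the least and greatest of $w_n,w_{n-1},w_{n-2}$. Every action has total weight at least $1$, so $w_{n+1}\ge m_n$. Using a critical action gives $w_{n+1}\le M_n$. Thus $M_n$ decreases to a limit $M\ge m_2>0$.

Fix a critical action $A$ and put $a:=\pi_{A,1}\in(0,1]$. For $i\ge1$, using $A$ gives $M_n-w_{n+i}\ge a(M_n-w_{n+i-1})$. Therefore
\[
M_n-M_{n+2}\ge a^2(M_n-w_n)\ge0.
\]
The left side tends to zero, so $w_n\to M$. The candidate for $w_n$ supplied by a noncritical action tends to a number greater than $M$. Such an action is therefore optimal at only finitely many fortunes. For a critical action,
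\[
\sum_i\pi_{A,i}w_{n+1-i}-w_n=-s_Au_n-t_Au_{n-1},
\]
which proves the lemma.
\end{proof}

\subsection{The circle of rays}\label{sec:circle}

We use Poincar\'e's classification of orientation-preserving homeomorphisms $f$ of the circle~\cite[Chapter~I]{dMvS}. Either some power of $f$ has a fixed point, or there are an irrational $\rho$ and a continuous monotone map $h$ of degree one onto $\Rbb/\Zbb$ such that $h\circ f=h+\rho$.

\begin{proof}[Proof of \Cref{thm:three}]
Put $v_n:=(u_{n-1},u_n)$ and consider only large $n$. If some $v_n$ is zero, then so are all later ones, and Part~(1) holds. Otherwise, by~\eqref{eq:u}, the ray through $v_n$ determines both $\Opt(n+1)$ and the ray through $v_{n+1}$.

Suppose that a critical action $A$ with $t_A=0$ is optimal infinitely often. Each time, $v_{n+1}=u_n\cdot(1,-s_A)$ lies on one of two fixed rays. Some ray therefore repeats, and again Part~(1) holds.

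We may now assume that all optimal actions at large fortunes belong to the set $\Acal'$ of critical actions with $t_A>0$. Then $v_{n+1}=F(v_n)$, where
\[
F(x,y):=\Bigl(y,\ \min_{A\in\Acal'}(-s_Ay-t_Ax)\Bigr).
\]
For fixed $y$, the second coordinate is a decreasing bijection of $x\in\Rbb$. Hence $F$ is a continuous, positively homogeneous bijection. Its linear pieces have determinants $t_A>0$, so it induces an orientation-preserving homeomorphism $f$ of the circle of rays. Ties between actions occur on only finitely many rays. The rays on which a given action is the unique minimiser form an arc, since they are described by homogeneous linear inequalities.

Suppose that $f^q$ has a fixed point. Every orbit of $f^q$ is then constant or converges monotonically to a fixed point. It eventually stays on one ray, or strictly between two consecutive rays with ties. Thus $\Opt(n)$ is eventually constant on each residue class modulo $q$.

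Otherwise take $h$ and $\rho$ as above. After adding a constant to $h$, the ray through $v_{n-1}$ is sent to $n\rho$ for all large $n$. The closed arcs belonging to the actions are sent to arcs that cover $\Rbb/\Zbb$ and have disjoint interiors. Assign the common endpoints so as to obtain a partition into arcs $J_A$. The points $n\rho$ are distinct, so only finitely many of them are images of rays with ties. Part~(2) holds for all other large $n$.
\end{proof}

In particular, every $(3,1)$ game has an optimal strategy with only $O(k)$ different blocks of length $k$. In Part~(2), the block starting at a large $n$ is determined by the position of $n\rho$ among at most $k|\Acal|$ points of the circle.

\section{Universal optimal strategies}\label{sec:four}

\begin{theorem}[Losses of at most four]\label{thm:four}
\leavevmode
\begin{enumerate}
\item There are a rational $(4,1)$ game with a unique optimal strategy $\sigma$, and a set $\Bcal$ of actions, such that $\{n:\sigma(n)\in\Bcal\}$ is EXPTIME-complete when $n$ is written in binary.
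\item For every sequence $b\in\{0,1\}^{\Nbb}$ there are a $(4,1)$ game with a unique optimal strategy $\sigma$, a set $\Bcal$ of actions, and integers $d,n_0\ge1$ such that $\sigma(n_0+dt)\in\Bcal$ if and only if $b_t=1$.
\end{enumerate}
\end{theorem}

The proof has three steps. We first encode a computation by a scalar recurrence of order two. We then spread each step of this recurrence over many steps of a planar map that is close to the identity. Finally, we realise each step of the planar map by the optimal actions at four consecutive fortunes.

\subsection{From a tape to a scalar recurrence}

A \textbf{machine} has a finite control and one two-sided infinite tape. Each of its deterministic \textbf{rules} specifies a state and the contents of the three cells centred at the head. The rule rewrites these cells, changes the state, and moves the head by at most one cell. We number cells relative to the head. An infinite run is \textbf{locally reversible} if there is an $r\ge1$ such that, along this run, the rule just applied is determined by the resulting state and the cells $-r,\dots,r$. The run is \textbf{finitary} if only finitely many cells are initially nonblank.

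\begin{lemma}\label{lem:scalar}
For every locally reversible run there are a bounded real sequence $(X_k)_{k\ge0}$, finitely many disjoint compact intervals $I_i$ covering $X_1,X_2,\ldots$, and affine functions $\varphi_i$ with rational coefficients, such that
\begin{equation}\label{eq:scalar}
X_{k+1}=\varphi_i(X_k)-X_{k-1}\qquad\text{whenever }k\ge1\text{ and }X_k\in I_i.
\end{equation}
The interval containing $X_{5t+3}$ determines the rule applied at time $t$. If the run is finitary, all $X_k$ are rational.
\end{lemma}
\begin{proof}
Represent states by natural numbers and tape symbols by distinct even digits in a large base $B$, with the blank represented by $0$. Encode a configuration with state $q$ and tape $(a_i)_{i\in\Zbb}$ by
\[
\alpha:=2q+\sum_{i\ge1}a_{-i}B^{-i},\qquad \beta:=\sum_{i\ge0}a_iB^{-i-1}.
\]
Because of the gaps between digits, the state and any fixed number of cells can be read from $\alpha$ and $\beta$ at a fixed finite precision. Each rule acts by
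\[
(\alpha',\beta')=(\lambda\alpha+c_1,\ \beta/\lambda+c_2),
\]
where $\lambda\in\{B^{-1},1,B\}$ and the rationals $c_1,c_2$ depend only on the rule.

Consider the step at time $t$. Let $R$ be the contents of cells $0,\dots,r$ before the step. Let $L$ consist of the state and the cells $-r,\dots,-1$ after it. The \emph{label} $\Lambda$ of the step consists of $R$, $L$ and the rule. The label is determined by $R$ together with the old state and the old cells $-r-1,\dots,-1$. By local reversibility, it is also determined by $L$ together with the new cells $0,\dots,r+1$.

Assign widely spaced integers $[R]$, $[L]$, $[\Lambda]$ to the finitely many possibilities, and define
\[
(X_{5t},\dots,X_{5t+4}):=\bigl(\alpha,\ \beta,\ [R]-\alpha,\ [\Lambda]-\beta-\lambda\alpha,\ [L]-\beta'\bigr).
\]
Since $X_{5t+5}=\alpha'$ and $X_{5t+6}=\beta'$, we obtain
\begin{align*}
X_{5t}+X_{5t+2}&=[R],\\
X_{5t+1}+X_{5t+3}&=\lambda\,(X_{5t+2}-[R])+[\Lambda],\\
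X_{5t+2}+X_{5t+4}&=(X_{5t+3}-[\Lambda])/\lambda-c_2+[R]+[L],\\
X_{5t+3}+X_{5t+5}&=\lambda\,(X_{5t+4}-[L]+c_2)+c_1+[\Lambda],\\
X_{5t+4}+X_{5t+6}&=[L].
\end{align*}
Each line expresses $X_{k-1}+X_{k+1}$ as an affine function of $X_k$. Its coefficients can be read from $X_k$ at a fixed finite precision. Indeed, $X_{5t+1}$ reveals $R$, each of the next three terms reveals $\Lambda$, and $X_{5t+5}$ reveals $L$.

Add to each $X_k$ a large integer depending only on $k$ modulo $5$, so that $X_k$ also reveals this residue. This changes only the constant terms above. There is now a $\delta>0$ such that terms revealing different data are at distance at least $\delta$. Cut the bounded set $\{X_k:k\ge1\}$ at all gaps of length at least $\delta$. The closed convex hulls of the finitely many parts are the required intervals.
\end{proof}

\subsection{Slowing the recurrence down}

A game selects among linear maps by optimising a linear score. The next definition captures planar systems with such a selection rule, in which the winning score exceeds the others by more than the corresponding maps differ.

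\begin{definition}
Let $\eta>0$. An \textbf{$\eta$-tame orbit} consists of a finite family of pairs $(P_i,g_i)$, where $P_i:\Rbb^2\to\Rbb^2$ and $g_i:\Rbb^2\to\Rbb$ are affine, together with points $v_0,v_1,\ldots$ of Euclidean norm at most $2$ and indices $i_0,i_1,\ldots$. We require that all coefficients of $P_i-\id$ and $g_i$ have absolute value at most $\eta$, that $v_{t+1}=P_{i_t}(v_t)$, and that
\begin{equation}\label{eq:tame}
g_{i_t}(v_t)-g_i(v_t)>\|P_{i_t}(v_t)-P_i(v_t)\|\qquad(i\ne i_t).
\end{equation}
The orbit is \textbf{rational} if $v_0$ and all coefficients are rational.
\end{definition}

The functions in~\eqref{eq:scalar} have large slopes. To make them small, we send the point on a long trip around a circle, during which a tiny radial displacement grows into a large tangential one. Most of the trip is spent in a bottleneck. This keeps the starting point well separated from the other points of the trip, however long the trip is.

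\begin{lemma}\label{lem:slow}
Let $(X_k)$ be as in \Cref{lem:scalar}, and let $\eta>0$ be rational. There are an integer $N\ge1$ and an $\eta$-tame orbit such that $i_{N(k-1)}$ determines the interval containing $X_k$, for every $k\ge1$. The orbit is rational if the $X_k$ are.
\end{lemma}
\begin{proof}
Put $\psi_i(X):=\varphi_i(X)-2X$. Choose rational affine functions $\gamma_i$ with
\begin{equation}\label{eq:gamma}
\gamma_i(X)-\gamma_{i'}(X)>2\,|\psi_i(X)-\psi_{i'}(X)|\qquad(X\in I_i,\ i'\ne i).
\end{equation}
For instance, take the pieces of a convex piecewise affine function with one corner in each gap between consecutive intervals, and multiply them by a large integer.

\emph{The trip.} Let $\varepsilon>0$ be small and let $0<\mu\le1$. The flow
\[
\dot\theta=\omega(\theta):=\varepsilon(1+\mu+\cos\theta)
\]
on $\Rbb/2\pi\Zbb$ has period $2\pi/(\varepsilon\sqrt{\mu(\mu+2)})$. For fixed $\varepsilon$, we can choose $\mu$ to make this period any sufficiently large integer $N$. Let $f$ be the time-one map, and define $P$ in polar coordinates by
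\[
P(\theta,r):=\bigl(f(\theta)+\varepsilon(r-1),\ r\bigr)\qquad(1/2\le r\le2).
\]
In Cartesian coordinates, $P-\id$ and its first two derivatives are $O(\varepsilon)$, uniformly in $\mu$.

The Cartesian point $p_0:=(1,0)$ has an orbit $p_0,\dots,p_{N-1},p_N=p_0$ on the unit circle, with angles $\theta_j=f^j(0)$. Let $M_j$ be the derivative of $P$ at $p_j$, and put
\[
P_j(v):=p_{j+1}+M_j(v-p_j),\qquad g_j(v):=\frac\eta4\bigl(2\,p_j\cdot v-\|p_j\|^2\bigr).
\]
Fix $\varepsilon$ so small that the following hold for every $\mu$. The coefficients of $P_j-\id$ have absolute value less than $\eta/2$, we have $\|M_0\|<2$, and
\begin{equation}\label{eq:jets}
\|p_j-p_0\|>\varepsilon\quad(0<j<N),\qquad
\|P_k(p_k)-P_j(p_k)\|<\frac\eta8\|p_k-p_j\|^2\quad(j\ne k).
\end{equation}
The first inequality holds because $\omega>3\varepsilon/2$ near $\theta=0$. The second follows from Taylor's formula if $\|p_k-p_j\|\le1$, since the chord then lies in the annulus. For more distant points it holds because its left side is $O(\varepsilon)$.

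Let $e:=(0,1)$ and $e':=(1,0)$ be the tangential and radial directions at $p_0$. In polar coordinates, the derivative of $P$ at $p_j$ is $\left(\begin{smallmatrix}f'(\theta_j)&\varepsilon\\0&1\end{smallmatrix}\right)$, and $f'(\theta_j)=\omega(\theta_{j+1})/\omega(\theta_j)$. Hence the product $M_{N-1}\cdots M_0$ acts by
\begin{equation}\label{eq:twist}
e\mapsto e,\qquad e'\mapsto e'+Ke,
\end{equation}
where $K=\varepsilon\sum_{j=1}^N\omega(0)/\omega(\theta_j)\ge\varepsilon N$. We can therefore make $K$ as large as we wish without changing $\varepsilon$.

Replace $p_1,\dots,p_{N-1}$, the matrices $M_0,\dots,M_{N-2}$ and the number $K$ by close rational approximations, and redefine $M_{N-1}$ so that~\eqref{eq:twist} still holds. The finitely many strict inequalities above are preserved. Since $g_k(p_k)-g_j(p_k)=\frac\eta4\|p_k-p_j\|^2$, we have
\begin{equation}\label{eq:margin}
g_k(p_k)-g_j(p_k)-\|P_k(p_k)-P_j(p_k)\|>\frac\eta8\|p_k-p_j\|^2\qquad(j\ne k).
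\end{equation}

\emph{The computation.} Let $s\in(0,1]$ be rational and put $\xi(v):=(v-p_0)\cdot e/s$. Replace the pair $(P_0,g_0)$ by one pair for each interval $I_i$:
\[
P_{0,i}(v):=P_0\Bigl(v+\frac sK\,\psi_i(\xi(v))\,e'\Bigr),\qquad
g_{0,i}(v):=g_0(v)+\frac sK\,\gamma_i(\xi(v)).
\]
Their coefficients differ from those of $(P_0,g_0)$ by $O(1/K)$, with a constant independent of $N$ and $s$. Define
\[
v_{N(k-1)}:=p_0+s\Bigl(X_k\,e+\frac{X_k-X_{k-1}}K\,e'\Bigr)\qquad(k\ge1).
\]
If $X_k\in I_i$, apply $P_{0,i},P_1,\dots,P_{N-1}$ in turn to this point. By~\eqref{eq:scalar}, the added term changes $X_k-X_{k-1}$ into $X_{k+1}-X_k$. By~\eqref{eq:twist}, the trip then changes the coefficient $X_k$ of $e$ into $X_{k+1}$. We arrive at $v_{Nk}$, so this defines all points $v_t$ and indices $i_t$.

It remains to check~\eqref{eq:tame}. Between two of the new pairs it follows from~\eqref{eq:gamma} and $\|M_0\|<2$. If $j=0$ or $k=0$, the right side of~\eqref{eq:margin} exceeds $\eta\varepsilon^2/8$. Choose $N$ so large that, for every $s$, passing from $(P_0,g_0)$ to any new pair uses less than half of this margin and leaves all coefficients at most $\eta$. With $N$ fixed, $v_t$ lies within $O(s)$ of $p_{t\bmod N}$, uniformly in $t$. For sufficiently small $s$, the positive margins in~\eqref{eq:margin} give all remaining cases of~\eqref{eq:tame}, and $\|v_t\|\le2$.
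\end{proof}

\subsection{From the plane to a game}

\begin{lemma}\label{lem:positive}
Given finitely many triples $(a_A,b_A,c_A)$ of positive numbers, let $u_{-2}=u_{-1}=0$, $u_0=1$, and
\begin{equation}\label{eq:third}
u_n:=-\max_A\,(a_Au_{n-1}+b_Au_{n-2}+c_Au_{n-3})\qquad(n\ge1).
\end{equation}
There is a $(4,1)$ game, with one action for each triple, in which $\Opt(n)$ is the set of maximisers in~\eqref{eq:third}. It is rational if the triples are.
\end{lemma}
\begin{proof}
For a small rational $\kappa>0$, put
\[
(\tau_{A,1},\dots,\tau_{A,4}):=\Bigl(\frac12-\kappa a_A,\ \ \frac{\kappa a_A}2-\kappa^2b_A,\ \ \frac{\kappa^2b_A}2-\kappa^3c_A,\ \ \frac{\kappa^3c_A}2\Bigr).
\]
These numbers are positive and decreasing, and their sum is less than $1$. By~\eqref{eq:action} they define actions with positive expected gain. With $R_n:=D_n-D_{n-1}/2$ we have
\[
\sum_i\tau_{A,i}D_{n-i}-\frac{D_{n-1}}2=-\kappa a_AR_{n-1}-\kappa^2b_AR_{n-2}-\kappa^3c_AR_{n-3}.
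\]
Induction gives $R_n=\kappa^nu_n$, and \Cref{prop:forward} applies.
\end{proof}

The single triple $(1,1,1)$ produces a sequence of period four. We perturb it. Four consecutive perturbations move the state in four directions whose sum is zero. We may therefore add a common score to all four, which controls the choice of action and has no net effect on the state.

\begin{lemma}\label{lem:realise}
There is a rational $\eta>0$ with the following property. For every $\eta$-tame orbit, some $(4,1)$ game has a unique optimal strategy $\sigma$ such that $\sigma(4t+1)$ determines $i_t$ for all $t\ge0$. The game is rational if the orbit is.
\end{lemma}
\begin{proof}
\emph{Coordinates.} Write the linear form of action $A$ in~\eqref{eq:third} as $u_{n-1}+u_{n-2}+u_{n-3}+H_A$, and call the linear form $H_A$ its \emph{score}. An action is optimal exactly when it has the greatest score.

Let $E:=\{r\in\Rbb^4:\sum_jr_j=0\}$, with indices taken modulo $4$. Just before $u_n$ is computed, represent the state by the vector $r\in E$ with $r_{n-i}=u_{n-i}$ for $i=1,2,3$. If the greatest score is $H$, then $u_n=r_n-H$, and the next state is
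\[
r+H\,d_n,\qquad\text{where }d_n:=e_{n+1}-e_n
\]
and the $e_j$ are the unit vectors. The vectors $d_1,d_2,d_3$ form a basis of $E$, and $d_1+d_2+d_3+d_4=0$. The initial state, at $n=1$, is $o:=(-1,0,0,1)$.

We may specify an action by choosing a phase $j\in\{1,2,3,4\}$ and a linear form $H$ on $E$ that gives its score at times $n\equiv j$. At times $n\equiv j+k$ its score is then $H(S^kr)$, where $(Sr)_i:=r_{i+1}$.

Put $z(r):=(r_4-r_1)/2$. Then $z(o)=1$, while $z(S^ko)\le0$ for $k=1,2,3$. Identify $\Rbb^2$ with the plane $z=1$ in $E$ by an affine bijection that sends $v_0$ to $o$. Its linear part is a fixed rational map, chosen so small that $z(S^kv)\le1/4$ for $k=1,2,3$ whenever $\|v-v_0\|\le4$. Affine functions on the plane extend uniquely to linear forms on $E$.

\emph{The actions.} Write $P_i-\id=\sum_{j=1}^4\delta_{i,j}\,d_j$, where the $\delta_{i,j}$ are linear forms and $\delta_{i,4}=0$. There is an absolute integer $C\ge1$ such that, for all $v$ in the plane,
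\[
|\delta_{k,j}(v)-\delta_{i,j}(v)|\le C\,\|P_k(v)-P_i(v)\|.
\]
Let $\varepsilon>0$ be a small rational and put $\eta:=\varepsilon^2$. All implied constants below are absolute. Define
\[
h_{i,j}:=\varepsilon z+2Cg_i+\delta_{i,j},\qquad
T_{i,j}:=\id+\sum_{j'<j}h_{i,j'}\,d_{j'}.
\]
The $d_j$ sum to zero, so $T_{i,5}=P_i$. Each $T_{i,j}=\id+O(\varepsilon)$ is invertible. For each $i$ and each phase $j$, introduce an action $(i,j)$ whose score at phase $j$ is
\[
H_{i,j}:=h_{i,j}\circ T_{i,j}^{-1}=\varepsilon z+O(\varepsilon^2).
\]
Its triple is $(1,1,1)+O(\varepsilon)$, so \Cref{lem:positive} applies.

\emph{The optimal choices.} Fix $t$ and write $v:=v_t$ and $k:=i_t$. Suppose that the state at time $4t+j$ is $r=T_{k,j}v=v+O(\varepsilon)$. Action $(k,j)$ has score $h_{k,j}(v)=\varepsilon+O(\varepsilon^2)$. Every action of another phase has score at most $\varepsilon/4+O(\varepsilon^2)$, which is smaller.

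Now consider $(i,j)$ with $i\ne k$, and put $\Delta:=g_k(v)-g_i(v)$. By~\eqref{eq:tame}, we have $\Delta>0$ and
\[
C\Delta\le h_{k,j'}(v)-h_{i,j'}(v)\le3C\Delta\qquad(1\le j'\le4).
\]
In particular, $T_{k,j}v-T_{i,j}v=O(\Delta)$. It follows that
\begin{align*}
H_{k,j}(r)-H_{i,j}(r)
&=h_{k,j}(v)-h_{i,j}(v)-H_{i,j}(T_{k,j}v-T_{i,j}v)\\
&\ge C\Delta-O(\varepsilon\Delta)>0.
\end{align*}
Thus $(k,j)$ is the only optimal action, and the next state is $T_{k,j+1}v$. After four steps the state is $P_k(v)=v_{t+1}$. By induction, $\Opt(4t+j)=\{(i_t,j)\}$ for all $t$ and $j$.
\end{proof}

\subsection{Completing the simulation}

We need one machine with predictable timing. Its construction uses standard methods and is given in Appendix~\ref{app:machine}.

\begin{lemma}\label{lem:machine}
Some machine has a finitary, locally reversible run and a set of accepting states such that the set of times at which the run is in an accepting state, written in binary, is EXPTIME-hard.
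\end{lemma}

\begin{proof}[Proof of \Cref{thm:four}]
Apply \Cref{lem:scalar,lem:slow,lem:realise} to a locally reversible run. We obtain a $(4,1)$ game with a unique optimal strategy $\sigma$, in which the action $\sigma(4N(5t+2)+1)$ determines the rule applied at time $t$. The game is rational if the run is finitary.

For Part~(1), use the run of \Cref{lem:machine}. Let $\Bcal$ consist of the actions that indicate a rule applied in an accepting state. The map $t\mapsto4N(5t+2)+1$ proves hardness. Membership in EXPTIME follows from \Cref{prop:forward}.

For Part~(2), write $b$ on the tape and let the machine move right forever without changing any cell. This run is locally reversible with $r=2$. Let $\Bcal$ consist of the actions that indicate a scanned symbol $1$.
\end{proof}

By the time hierarchy theorem, the strategy in Part~(1) cannot be evaluated in time polynomial in $\log n$.

\section{Periodic optimal strategies}\label{sec:two}

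\begin{theorem}[Losses of at most two]\label{thm:two}
In every $(2,m)$ game, $\Opt(n+2)=\Opt(n)$ for all sufficiently large $n$.
\end{theorem}

As in the case $m=1$ treated in~\cite{GLMOW}, we use monotonicity of consecutive ratios. For $m>1$ the recurrence~\eqref{eq:D} is unavailable, so we work with the ruin probabilities themselves. Call $f:\{-1,0,1,\ldots\}\to\Rbb$ a \textbf{solution} if it satisfies~\eqref{eq:bellman} at every $n\ge1$ and tends to zero.

\begin{lemma}\label{lem:compare}
If $f$ and $g$ are solutions and $f\le g$ at $-1$ and $0$, then $f\le g$ everywhere.
\end{lemma}
\begin{proof}
Otherwise $d:=f-g$ has a positive maximum. Let $n\ge1$ be the first point attaining it, and let $A$ be a minimiser for $g$ at $n$. Then $d(n)\le\sum_k\Pbb_A(k)d(n+k)$. But $A$ can lose, and $d(n+k)<d(n)$ for $k<0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of \Cref{thm:two}]
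By \Cref{lem:compare}, $p$ is nonincreasing. The ratios $r_n:=p(n)/p(n-1)$ therefore lie between $1$ and the least probability with which an action loses. In particular, they are bounded away from zero.

For $n\ge0$, the function $k\mapsto p(n+k)/p(n)$ is a solution with values $1/r_n$, $1$, $r_{n+1}$ at $k=-1,0,1$. By \Cref{lem:compare}, $r_n\le r_{n'}$ implies $r_{n+1}\ge r_{n'+1}$, and hence $r_{n+2}\le r_{n'+2}$. The even and odd subsequences of $(r_n)$ are thus monotone and have positive limits.

Define $y:\Zbb\to\Rbb_{>0}$ by taking $y(0):=1$ and letting $y(n)/y(n-1)$ be the limit for the parity of $n$. Then $y(n+2)=\gamma y(n)$ for a constant $\gamma$, and $\gamma<1$ because $p$ decays exponentially. Divide~\eqref{eq:bellman} by $p(n)$ and pass to the limit along each parity. This shows that $y$ satisfies the Bellman equation. It also gives an $N\ge1$ such that, for $n>N$, every action in $\Opt(n)$ is a minimiser for $y$ at $n$.

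The ratio $r_{N+2}$ lies between $r_N$ and $y(N)/y(N-1)$. There are therefore $a,b\ge0$ such that
\begin{equation}\label{eq:tail}
p(n+2)=a\,p(n)+b\,y(n)
\end{equation}
for $n=N-1$ and $n=N$. The left side satisfies the Bellman equation at every $n>N$. So does the right side, since $p$ and $y$ have a common minimiser there. Both sides tend to zero. By \Cref{lem:compare}, equation~\eqref{eq:tail} holds for all $n\ge N-1$.

For $n>N$, an action in $\Opt(n)$ is a minimiser for both terms on the right of~\eqref{eq:tail}. Hence $\Opt(n)\subseteq\Opt(n+2)$. These increasing chains of subsets of $\Acal$ stabilise.
\end{proof}

\section{Computing optimal strategies}\label{sec:computing}

\subsection{Fast evaluation with losses of at most three}

PosSLP is the problem of deciding whether an integer given by an arithmetic circuit is positive. A polynomial-time computation with unit-cost rational arithmetic and comparisons can be simulated in polynomial time with a PosSLP oracle. Moreover, PosSLP lies in the counting hierarchy, and hence in PSPACE~\cite{ABKM}.

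\begin{theorem}\label{thm:fast}
Every fixed $(3,1)$ game has an optimal strategy $\sigma$ with the following properties.
\begin{enumerate}
\item On $k$-bit fortunes, $\sigma$ is computed by a Boolean circuit of size $O(k^2)$.
\item If the game is rational, $\sigma(n)$ can be computed with $O(\log^2n)$ arithmetic operations and comparisons on rationals. In particular, it is computable in time polynomial in $\log n$ with a PosSLP oracle.
\end{enumerate}
\end{theorem}
\begin{proof}
Both claims are immediate for an ultimately periodic strategy. Assume therefore that the map $f$ of \Cref{sec:circle} has irrational rotation number $\rho$. We store finitely many initial actions in a table.

\emph{Part (1).} The indicator of $n\rho\in[b,b')$ modulo $1$ is $\lfloor n\rho-b\rfloor-\lfloor n\rho-b'\rfloor$. It suffices to compute $m_n:=\lfloor n\rho-b\rfloor$ for each of the finitely many endpoints $b$. Choose $n_0$ such that $n\rho-b\notin\Zbb$ for $n\ge n_0$. For large $k$, the inequalities
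\[
m_n<n\tilde\rho-\tilde b<m_n+1\qquad(n_0\le n<2^k)
\]
define a nonempty bounded open polygon of pairs $(\tilde\rho,\tilde b)$. Its vertices are rational with $O(k)$ bits, and the centroid of any three of them lies in the polygon. Build this centroid into the circuit. Schoolbook multiplication and division then give $m_n$.

\emph{Part (2).} It suffices to compute $f^n(x_0)$ for a fixed rational ray $x_0$. Call the rays with ties and the four coordinate rays \emph{breakpoints}, and let $\nu$ be their number. Between consecutive breakpoints, $f$ is given by a rational matrix. An arc shorter than a half-turn is a convex cone, and we represent it by two vectors. Intersections, inclusions and linear images of such arcs take $O(1)$ operations.

Let $q_{j+1}=a_{j+1}q_j+q_{j-1}$ be the denominators of the convergents of $\rho$. The orbit of $x_0$ has the same cyclic order as an orbit of the rotation. Let $I_j$ be the closed arc between $x_0$ and $f^{q_j}(x_0)$ that corresponds to the shorter arc for the rotation. For all $j$ beyond a fixed index, the following standard facts hold~\cite[Chapter~I]{dMvS}.
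\begin{enumerate}
\item[(a)] $I_j$ and $I_{j-1}$ lie on opposite sides of $x_0$, and $I_j\subseteq I_{j-2}$.
\item[(b)] The arcs $f^i(I_{j-1})$ with $0\le i<q_j$ have disjoint interiors.
\item[(c)] The map $f^{q_j}$ moves all points of $I_{j-1}$ in the direction of $I_j$. The arcs $f^{q_{j-1}+iq_j}(I_j)$ lie in $I_{j-1}$ for $0\le i<a_{j+1}$. The point $f^{q_{j-1}+iq_j}(x_0)$ first leaves $I_{j-1}$ at $i=a_{j+1}+1$.
\end{enumerate}
Let $G_j$ be the restriction of $f^{q_j}$ to $I_{j-1}$. By~(b), at most $\nu$ interior points of $I_{j-1}$ meet a breakpoint at a time $i<q_j$. They cut $I_{j-1}$ into at most $\nu+1$ closed \emph{cells}, on each of which $G_j$ is given by one matrix. The \emph{table} of $G_j$ lists these cells and matrices. It has constant size.

We can iterate $G_j$ quickly inside a cell $C$ with matrix $M$. Let $C_e$ be the set of rays $x$ with $x,Mx,\dots,M^{2^e-1}x\in C$. Then $C_{e+1}=C_e\cap M^{-2^e}C_e$. Repeated squaring gives these arcs and matrices for all $2^e\le n+1$ in $O(\log n)$ operations. Given an arc or ray $Y\subseteq C$ and a budget of at most $n+1$ steps, binary search then finds the largest $i$ within the budget such that $Y,\dots,M^{i-1}Y\subseteq C$, together with $M^i$. Call this a \emph{jump}. By~(c), a ray passes through the cells in order. So $O(1)$ jumps follow it until it leaves $I_{j-1}$ or exhausts the budget.

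Suppose that we have the tables of $G_{j-1}$ and $G_j$. Following $f^{q_{j-1}}(x_0)$ either determines $a_{j+1}$ or shows that $a_{j+1}>n$. If $q_{j+1}>n$, we stop. Otherwise we compute the next table from
\[
G_{j+1}=G_j^{\,a_{j+1}}\circ G_{j-1}|_{I_j},
\]
which is valid by~(a) and~(c). Apply $G_{j-1}$ to its cells within $I_j$, and advance the resulting arcs by jumps, keeping track of the accumulated matrices. Whenever an arc straddles a cell boundary, cut it there. Each cut pulls back to a cell boundary of $G_{j+1}$, so there are at most $\nu$ cuts. After each jump, the arc has finished, must be cut, or lies in a later cell. Thus $O(1)$ jumps suffice. The $q_j$ grow at least exponentially, so all tables together take $O(\log^2n)$ operations.

Finally, we evaluate $f^t(x)$ for $x\in I_j$ and $t<q_{j+1}$, starting with $x=x_0$ and $t=n$. If $t<q_{j-1}$, then by~(a) we may replace $j$ by $j-2$. Otherwise write $t=q_{j-1}+iq_j+t'$, with $0\le i<a_{j+1}$ and $0\le t'<q_j$. Compute $x':=G_j^{\,i}(G_{j-1}(x))$ by jumps. By~(c), $x'\in I_{j-1}$, and we continue with $x'$, $t'$ and $j-1$. Once $j$ reaches the fixed initial range, $t$ is bounded and we apply $f$ directly. This also takes $O(\log^2n)$ operations.
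\end{proof}

The counting hierarchy collapses to $\mathrm P$ if $\mathrm P=\mathrm{PP}$. We obtain the following consequence for the conjecture in~\cite[Section~5.1]{GLMOW}.

\begin{corollary}
If some rational $(3,1)$ game has no optimal strategy computable in time polynomial in $\log n$, then $\mathrm{PosSLP}\notin\mathrm P$, and hence $\mathrm P\ne\mathrm{PP}$ and $\mathrm P\ne\mathrm{PSPACE}$.
\end{corollary}

The circuits in \Cref{thm:fast} are nonuniform, and the rationals in the algorithm may have exponentially many bits. Whether the required signs can always be found in polynomial time on a Turing machine remains open. We also do not know whether \Cref{thm:three} has an analogue for $(3,m)$ games with $m>1$.

\subsection{Exact values with losses of at most two}

\begin{theorem}
Given a rational $(2,m)$ game and a fortune $n$, one can compute $p(n)$ as a real algebraic number. One can also compute an ultimately periodic optimal strategy.
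\end{theorem}
\begin{proof}
The trivial cases of \Cref{sec:defs} can be recognised directly. Otherwise, for a given $N\ge1$, introduce real unknowns $f(1),\dots,f(N)$ and
\[
y(0),y(1)>0,\qquad 0<\gamma<1,\qquad 0\le a<1,\qquad b\ge0.
\]
Put $f(-1)=f(0)=1$. Extend $y$ by $y(n+2)=\gamma y(n)$, and extend $f$ by $f(n+2)=af(n)+by(n)$ for $n\ge N-1$. Require that $y$ satisfies the Bellman equation at both parities, that $f$ satisfies it at $1,\dots,N+2$, and that $f$ and $y$ have a common minimiser at each of $N+1$ and $N+2$. This is a finite semialgebraic condition with rational coefficients.

If it holds, induction shows that $f$ satisfies the Bellman equation everywhere, with the two common minimisers alternating beyond $N$. Also $f$ tends to zero, so $f=p$ by \Cref{lem:compare}. Conversely, the proof of \Cref{thm:two} satisfies the condition for some $N$; there $a<1$ because $p$ is positive and tends to zero. Try $N=1,2,\ldots$ using Tarski's decision procedure~\cite{Tarski}, and compute a real algebraic solution at the first success.
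\end{proof}

\begin{thebibliography}{99}

\bibitem{ABKM}
E.~Allender, P.~B\"urgisser, J.~Kjeldgaard-Pedersen, and P.~B. Miltersen.
On the complexity of numerical analysis.
\emph{SIAM Journal on Computing}, 38(5):1987--2006, 2009.

\bibitem{BKNPS}
N.~Balaji, S.~Kiefer, P.~Novotn\'y, G.~A. P\'erez, and M.~Shirmohammadi.
On the complexity of value iteration.
In \emph{ICALP 2019}. arXiv:1807.04920.

\bibitem{Bennett}
C.~H. Bennett.
Logical reversibility of computation.
\emph{IBM Journal of Research and Development}, 17(6):525--532, 1973.

\bibitem{BKSV}
N.~Berger, N.~Kapur, L.~J. Schulman, and V.~V. Vazirani.
Solvency games.
In \emph{FSTTCS 2008}, volume~2 of \emph{LIPIcs}, pages 61--72, 2008.

\bibitem{BBEK}
T.~Br\'azdil, V.~Bro\v{z}ek, K.~Etessami, and A.~Ku\v{c}era.
Approximating the termination value of one-counter MDPs and stochastic games.
\emph{Information and Computation}, 222:121--138, 2013.

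\bibitem{dMvS}
W.~de~Melo and S.~van~Strien.
\emph{One-Dimensional Dynamics}.
Springer, 1993.

\bibitem{Eppstein}
D.~Eppstein.
The complexity of iterated reversible computation.
\emph{TheoretiCS}, 2, 2023.

\bibitem{GLMOW}
Q.~Guilmant, F.~Luca, R.~Mayr, J.~Ouaknine, and J.~Worrell.
On periodic and aperiodic optimal strategies in solvency games.
arXiv:2609.19438, 2026.

\bibitem{KCG}
P.~Koiran, M.~Cosnard, and M.~Garzon.
Computability with low-dimensional dynamical systems.
\emph{Theoretical Computer Science}, 132:113--128, 1994.

\bibitem{Kucera}
A.~Ku\v{c}era.
Playing games with counter automata.
In \emph{Reachability Problems 2012}, volume 7550 of \emph{LNCS}, pages 29--41. Springer, 2012.

\bibitem{LR}
J.~C. Lagarias and E.~M. Rains.
Dynamics of a family of piecewise-linear area-preserving plane maps II. Invariant circles.
\emph{Journal of Difference Equations and Applications}, 11(13):1137--1163, 2005.

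\bibitem{Moore}
C.~Moore.
Generalized shifts: unpredictability and undecidability in dynamical systems.
\emph{Nonlinearity}, 4(2):199--230, 1991.

\bibitem{PB}
J.~Piribauer and C.~Baier.
Positivity-hardness results on Markov decision processes.
\emph{TheoretiCS}, 3, Article~9, 2024.

\bibitem{Tarski}
A.~Tarski.
\emph{A Decision Method for Elementary Algebra and Geometry}.
University of California Press, 1951.

\bibitem{Turaev}
D.~Turaev.
Maps close to identity and universal maps in the Newhouse domain.
\emph{Communications in Mathematical Physics}, 335:1235--1277, 2015.

\end{thebibliography}

\appendix
\section{A reversible machine with predictable timing}\label{app:machine}

\begin{proof}[Proof of \Cref{lem:machine}]
By padding, some EXPTIME-complete language $\mathcal L\subseteq\{0,1\}^*$ is decidable in time $2^{O(k)}$ on words of length $k$. Fix a large constant $K$. A multitape Turing machine $M$ with one-sided tapes goes through the words of length at least $K$, ordered by length and then lexicographically. It spends exactly $2^{K|w|}$ steps on $w$, and ends this period in an accepting state if and only if $w\in\mathcal L$. To keep time, one head crosses a block of $2^{Kk}$ cells once for each word of length $k$. During the first $2^K$ crossings, another head writes the block for length $k+1$. The first block is part of the initial configuration. The time at which $M$ finishes with $w$ is computable from $w$ in polynomial time.

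We simulate $M$ on one tape, recording its history as in~\cite{Bennett}. Before step $t$ of $M$, a zone of $t+c$ cells is in use, where $c$ is a sufficiently large constant. Cells in the zone are distinguishable from blanks. They have one track for each tape of $M$, with a mark at its head, and a history track holding the $t$ transitions made so far. The control holds the state of $M$. One step of $M$ takes four sweeps across the zone, each at one cell per step.
\begin{enumerate}
\item Moving right, copy the marked symbols into the control. The control then knows the transition $\tau$ of $M$, including the old state and the scanned symbols.
\item Moving left, on first meeting each mark, rewrite its symbol and move the mark as $\tau$ prescribes. Record in the control that this track has been handled.
\item Moving right, keep the new state of $M$ and a carried symbol in the control. The carried symbol is initially $\tau$. Exchange it with the history symbol in each cell. This inserts $\tau$ into the history and leaves an empty carried symbol.
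\item Extend the zone by one cell and return to its left end.
\end{enumerate}
A sweep ends when the head leaves the zone, and one further step turns it back into the zone.

Each step of this run can be undone from the resulting state and the nearby cells. A turn is recognised because the head is on the first cell of the new sweep. It loses no information, since the discarded parts of the control have known values. In the first two sweeps, the nearby marks and the control show which tracks have just been handled, and any overwritten symbol is part of $\tau$. An exchange in the third sweep is its own inverse, and the remaining steps only move the head. The run is therefore locally reversible.

Step $t$ of $M$ takes $4t+c'$ steps, for a constant $c'$. The time at which its simulation begins is thus a fixed quadratic polynomial in $t$. Declare a state accepting when it holds an accepting state of $M$. Composing the two time computations reduces $\mathcal L$ to the set of accepting times, with the finitely many short words handled separately.
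\end{proof}

\end{document}
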